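\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sI}{\mathscr I}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\myR}{\mathbf R}
\newcommand{\tY}{\widetilde Y}
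\newcommand{\ol}{\overline}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Higher Du~Bois defects are semicontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an effective Cartier divisor on a complex scheme $X$. With no assumption on the singularities of $H$, we prove that the dimension of the defect of the maps $\Omega^p\to\DB^p$, $p\le m$, grows by at most one in passing from $H$ to $X$. When the defect of $H$ vanishes, this is the deformation theorem of Kov\'acs and Schwede for $m=0$ and of Ning for $m>0$. It follows that isolated pre-$m$-Du~Bois singularities are stable under small deformations for every $m$. For non-isolated ones we obtain the optimal bound on the failure of this stability. We also prove that the truncated Du~Bois invariants of arbitrary isolated singularities are upper semicontinuous.
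\end{abstract}

\subjclass[2020]{14B07, 14B05, 14F17, 32S35}
\keywords{Du Bois singularities, higher Du Bois singularities, deformation, semicontinuity}
\maketitle

\section{Introduction}

In the Hodge theory of a singular complex variety $X$, the role of differential forms is played by the graded pieces $\DB^p_X$ of the Du~Bois complex \cite{DB81}. One says that $X$ has Du~Bois (or DB) singularities if the natural map $\Omega^p_X\to\DB^p_X$ is a quasi-isomorphism for $p=0$. Kov\'acs and Schwede proved that if a Cartier divisor $H\subseteq X$ is DB, then so is $X$ near $H$ \cite{KS16}. Imposing conditions for all $p\le m$ leads to several classes of higher DB singularities (Definition~\ref{def.higher}), and only some of them pass from $H$ to $X$.

In this paper we remove the hypothesis on $H$ and compare the defects of $X$ and $H$ directly. Put $\Xi^p_X=\cone(\Omega^p_X\to\DB^p_X)$, and for a closed point $x\in X$ let
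\[
e_m(X,x)=\max\bigl\{\,q+\dim_x\Supp h^q(\Xi^p_X)\ :\ 0\le p\le m,\ q\in\bZ\,\bigr\},
\]
where the empty germ has dimension $-\infty$. We prove:

\begin{mainthm}[Theorem~\ref{thm.main}]
Let $X$ be a scheme of finite type over $\bC$ and $H$ an effective Cartier divisor on $X$. Then for every $m\ge0$ and every closed point $x\in H$,
\[
e_m(X,x)\le e_m(H,x)+1 .
\]
\end{mainthm}

Equality holds for $X=H\times\bA^1$. The theorem of Kov\'acs and Schwede is the case $m=0$, $e_0(H,x)=-\infty$. It follows from the Main Theorem that $e_m$ is upper semicontinuous on the fibers of any flat family, see Corollary~\ref{cor.family}. In particular, \emph{isolated pre-$m$-DB singularities are stable under small deformations, for every $m$}. More generally, if the special fiber is pre-$m$-DB with singular locus of dimension $s$, then the nearby fibers satisfy
\[
\dim\Supp h^q(\DB^p_{X_t})\le s-q\qquad(p\le m,\ q\ge1),
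\]
and for $m\ge1$ this is optimal for all $1\le q\le s$; see Corollary~\ref{cor.pre} and Example~\ref{ex.sharp}.

For local complete intersections, higher DB singularities deform by the theory of the Hodge filtration on local cohomology and of the minimal exponent \cite{MP22,Che24}. Kawakami and Witaszek \cite{KW25} extended Elkik's theorem on rational singularities \cite{Elk78} to $m$-rational singularities. The work closest to ours is that of Ning, who built on the injectivity theorem of Kov\'acs \cite{Kov25} to prove that strict $m$-DB singularities deform \cite[Theorem~1.3]{Nin26}. This is the case $e_m(H,x)=-\infty$ of the Main Theorem. Chen, Dirks and Olano \cite{CDO26} obtained deformation theorems for further variants of the higher DB condition, which they introduced. For pre-$m$-DB and $m$-DB divisors, Ning proved that the property passes to $X$ under a base change hypothesis, and gave a $1$-DB divisor on a variety that is not pre-$1$-DB \cite[Theorem~1.5, Proposition~1.6]{Nin26}. So the usual route to the nearby fibers, which shows that the total space has the property in question, is not available for these classes. The Main Theorem bounds what is lost on the total space, and for isolated singularities this loss is recovered on passing to a general fiber.

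Our proof keeps the diagram chase of \cite{KS16}. We apply it to a linearization of the whole truncated de~Rham complex instead of one sheaf of forms at a time. For this complex the required injectivity, Theorem~\ref{thm.inj}, holds for all $X$. The idea of deducing such injectivity from Saito's strictness theorem is due to Musta\c t\u a and Popa \cite{MP22}, and Chen, Dirks and Olano \cite{CDO26} obtain higher injectivity theorems by dualizing the whole filtered Du~Bois complex. Theorem~\ref{thm.inj} is a variant of their results, relative to a projective morphism, and we prove it in the form we need.

The relative form has a numerical application. We show that the local cohomological defects of the truncations $\DB^\bullet/F^{m+1}$ are upper semicontinuous for arbitrary isolated singularities (Theorem~\ref{thm.beta}), although Steenbrink's individual Du~Bois invariants are not. We also show that isolated $m$-DB singularities of depth at least $m+2$, for instance Cohen--Macaulay ones, are stable under small deformations (Theorem~\ref{thm.mDB}), and that without a depth hypothesis this is false for every $m\ge1$ (Example~\ref{ex.cusp}).

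\section{Preliminaries on higher DB singularities}

All schemes are separated and of finite type over $\bC$, and points are closed points. We write $h^i(C)$ for the cohomology of a complex $C$. The filtered Du~Bois complex $(\DB^\bullet_X,F)$ of a scheme $X$ is that of $X_{\mathrm{red}}$, and $\DB^p_X=\operatorname{Gr}^p_F\DB^\bullet_X[p]$. Thus $\DB^p_X=\myR\epsilon_*\Omega^p_{X_\bullet}$ for a hyperresolution $\epsilon\colon X_\bullet\to X$.

Let $X\subseteq Y$ be closed, with $Y\setminus X$ smooth and dense. A \emph{log resolution} of $X\subseteq Y$ is a projective birational morphism $\pi\colon\tY\to Y$ which is an isomorphism over $Y\setminus X$, such that $\tY$ is smooth and $E=\pi^{-1}(X)_{\mathrm{red}}$ is a simple normal crossings divisor.

\begin{lemma}\label{lem.facts}
The Du~Bois complex has the following properties.
\begin{itemize}
\item[(i)] $\DB^p_X$ has coherent cohomology in degrees $\ge0$, the sheaf $h^0(\DB^p_X)$ is torsion-free on $X_{\mathrm{red}}$, and $\Xi^p_X$ vanishes where $X$ is smooth.
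\item[(ii)] If $\rho\colon X'\to X$ is proper and an isomorphism outside a closed subset $D\subseteq X$, there is an exact triangle
\[
\DB^p_X\to\myR\rho_*\DB^p_{X'}\oplus\DB^p_D\to\myR\rho_*\DB^p_{\rho^{-1}D}\xrightarrow{+1}.
\]
\item[(iii)] A log resolution of $X\subseteq Y$ gives an exact triangle of filtered complexes
\[
\myR\pi_*\Omega^\bullet_{\tY}(\log E)(-E)\to\DB^\bullet_Y\to\DB^\bullet_X\xrightarrow{+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
See \cite{DB81} and \cite[\S7.3]{PS08}, and \cite{HJ14} for torsion-freeness.
\end{proof}

\begin{definition}[{\cite{SVV23}}]\label{def.higher}
A scheme $X$ is \emph{strict $m$-DB} if $\Xi^p_X=0$ for $p\le m$. It is \emph{pre-$m$-DB} if $h^q(\DB^p_X)=0$ for $p\le m$ and $q>0$. A normal variety is \emph{$m$-DB} if it is pre-$m$-DB, $h^0(\DB^p_X)$ is reflexive for $p\le m$, and $\Sing X$ has codimension at least $2m+1$.
\end{definition}

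The sheaves $h^{-1}(\Xi^p_X)$ and $h^0(\Xi^p_X)$ are the kernel and cokernel of $\Omega^p_X\to h^0(\DB^p_X)$, and $h^q(\Xi^p_X)=h^q(\DB^p_X)$ for $q>0$. For $C\in D^b_{\mathrm{coh}}(X)$ put
\[
\dim_xC=\max_q\,\bigl(q+\dim_x\Supp h^q(C)\bigr).
\]
This is the usual Krull dimension of a complex, and $e_m(X,x)=\max_{p\le m}\dim_x\Xi^p_X$. We have $\dim_xC[-1]=\dim_xC+1$, and $\dim_xC\le\max(\dim_xC',\dim_xC'')$ for an exact triangle $C'\to C\to C''$. We also use the following standard fact.

\begin{lemma}\label{lem.dim}
Let $Y$ be smooth of dimension $N$ and $C\in D^b_{\mathrm{coh}}(Y)$. Then $\dim_xC\le c$ if and only if $\Ext^i(C_x,\sO_{Y,x})=0$ for all $i<N-c$.
\end{lemma}

\begin{proof}
If $\dim_xC\le c$, then $\Ext^j(h^q(C)_x,\sO_{Y,x})=0$ for $j<N-c+q$, which gives the vanishing. Conversely, let $c'=\dim_xC>-\infty$ be attained by $q$ and a prime $\mathfrak p\in\Supp h^q(C)_x$, so that $\mathfrak p$ has height $N-c'+q$. By maximality, $h^q$ is the top cohomology of $C_{\mathfrak p}$. Hence the dual of $C_{\mathfrak p}$ has projective dimension $q$, and it has depth $N-c'$ by the Auslander--Buchsbaum formula. It therefore has nonzero cohomology in some degree $\le N-c'$.
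\end{proof}

\section{Injectivity for truncated de Rham complexes}\label{sec.inj}

Fix $m\ge0$. Let $B=\Spec R$ be smooth and connected, with \'etale coordinates $y_1,\dots,y_d$. Put $Y=\bP^n\times B$ and $N=n+d$; both $n=0$ and $d=0$ are allowed. Let $X\subsetneq Y$ be a closed subscheme with ideal $\sI$, and let $\pi\colon\tY\to Y$ be a log resolution of $X\subseteq Y$. The Main Theorem uses only the case $n=0$.

A \emph{complex of forms} on a $B$-scheme $V$ is a differential graded module $\sM$ over the absolute de~Rham complex $\Omega^\bullet_V$, with coherent terms placed in degrees $\ge0$. We give $\sM[\xi]=\sM\otimes_\bC\bC[\xi_1,\dots,\xi_d]$ the differential
\[
\nabla=d-\sum_i dy_i\wedge\frac{\partial}{\partial\xi_i},
\]
and say that $\sM^p\xi^\alpha$ has degree $p$ and \emph{weight} $p+|\alpha|$. As $\nabla$ does not decrease weights,
\[
J(\sM)=\sM[\xi]\big/(\text{terms of weight}>m)
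\]
is a complex in degrees $0,\dots,m$. We let $\varphi\in R$ act on it through its Taylor series $\sum_\alpha(\partial^\alpha\varphi)\,\xi^\alpha/\alpha!$. This series is killed by $\nabla$, so $J(\sM)$ is a complex of sheaves of $R$-modules. (This is Grothendieck's linearization by principal parts.) If we filter it first by $p$ and then by $|\alpha|$, the graded pieces are direct sums of copies of $\sM^p[-p]$, $p\le m$, with their ordinary $R$-module structure. The piece $\sM^m[-m]$ occurs once, as a subcomplex.

We apply this construction to
\[
\sK=\ker(\Omega^\bullet_Y\to\Omega^\bullet_X)\qquad\text{and}\qquad\sL=\Omega^\bullet_{\tY}(\log E)(-E).
\]
Here $\sK$ is the differential ideal generated by $\sI$, and $\sL$ is a differential ideal of $\Omega^\bullet_{\tY}$ containing $\sI\sO_{\tY}$. So pullback maps $\sK$ to $\pi_*\sL$. Define
\[
A=J(\sK),\qquad P=\myR\pi_*J(\sL),\qquad T=\cone(A\to P).
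\]
By Lemma~\ref{lem.facts}(iii), the cone of $\sK^p\to\myR\pi_*\sL^p$ is $\Xi^p_X[-1]$. Hence there is an exact triangle
\begin{equation}\label{eq.T}
\Xi^m_X[-m-1]\to T\to T'\xrightarrow{+1},
\end{equation}
where $T'$ is a finite successive extension of copies of $\Xi^p_X[-p-1]$ with $p<m$. For a complex $C$ of sheaves of $R$-modules on $Y$ we write
\[
C^\vee=\myR\Hom_R(\myR\Gamma(Y,C),R).
\]
Since $Y$ is proper over $B$, the filtrations above show that $\myR\Gamma(Y,C)$ is a perfect complex of $R$-modules for $C=A,P,T$.

We first compute $P^\vee$. Identify the pullback of $\sD_B$ to $\tY$ with $\sO_{\tY}\otimes\bC[\partial]$, where $\bC[\partial]=\bC[\partial_1,\dots,\partial_d]$. For an effective divisor $G$ supported on $E$, let $\sS_m(G)$ be the complex with
\[
\sS_m(G)^{-p}=\Omega^{N-p}_{\tY}(\log E)(G)\otimes\bC[\partial]_{\le m-p}
\]
and differential $\eta\otimes\theta\mapsto d\eta\otimes\theta+\sum_i(dy_i\wedge\eta)\otimes\partial_i\theta$. The ring $R$ acts by right multiplication on differential operators. Let $\xi_i$ act on $\bC[\partial]$ as the derivative with respect to the variable $\partial_i$. By the Leibniz rule, right multiplication by $\varphi$ is then the action of the Taylor series of $\varphi$.

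\begin{lemma}\label{lem.dual}
There are isomorphisms
\[
\myR\Gamma(\tY,\sS_m(G))[n]\simeq\bigl(\myR\pi_*J(\sL(-G))\bigr)^\vee,
\]
compatible with the maps obtained by increasing $G$.
\end{lemma}

\begin{proof}
Let $\sS=\Omega^{N+\bullet}_{\tY}\otimes\bC[\partial]$, with the same differential and $R$-action. Then $\myR\Gamma(\sS)$ is the direct image on $B$ of the right $\sD$-module $\omega_{\tY}$, so there is a trace map $\myR\Gamma(\sS)\to\omega_R[-n]\simeq R[-n]$. Its composite with $\myR\Gamma(\omega_{\tY})\to\myR\Gamma(\sS)$ is an isomorphism. Indeed, for $\pi$ the corresponding composite is an endomorphism of $\omega_Y=\myR\pi_*\omega_{\tY}$ which is the identity off $X$, and for $Y\to B$ it is given by $H^n(\bP^n,\omega_{\bP^n})\simeq H^{2n}_{\mathrm{dR}}(\bP^n)$. The composite therefore agrees with Grothendieck's trace up to a unit of $R$.

Define a pairing
\[
J(\sL(-G))\otimes_R\sS_m(G)\to\sS,\qquad(\gamma\,\xi^\alpha)\otimes(\eta\otimes\theta)\mapsto(\gamma\wedge\eta)\otimes\xi^\alpha\theta .
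\]
Let $\gamma$ have degree $p$ and $\eta\otimes\theta$ degree $-r$, and suppose $p+|\alpha|>m$. If $r<p$ then $\gamma\wedge\eta=0$, and if $r\ge p$ then $\xi^\alpha\theta=0$. So the pairing is well defined. It is $R$-bilinear because $R$ acts through Taylor series on all three complexes. It is a map of complexes because $\partial_i\circ\xi^\alpha=\xi^\alpha\circ\partial_i-\partial\xi^\alpha/\partial\xi_i$ as operators on $\bC[\partial]$.

Take \v Cech complexes for a finite affine cover of $\tY$, and represent the trace by a map from $\check C(\sS)$ to an injective resolution $I$ of $R[-n]$. Cup product gives a map of complexes
\begin{equation}\label{eq.cup}
\check C(\sS_m(G))\to\Hom_R\bigl(\check C(J(\sL(-G))),I\bigr),
\end{equation}
compatible with increasing $G$. Fix $p$ and $k\le m-p$. Consider the subcomplex of $J(\sL(-G))$ made of all terms of degree $>p$ and the terms of degree $p$ with $|\alpha|\ge k$. It is orthogonal to the subcomplex of $\sS_m(G)$ made of all terms of degree $>-p$ and the terms of degree $-p$ with $\deg\theta<k$. So \eqref{eq.cup} respects the resulting finite filtrations. On graded pieces it is induced by the perfect pairings of vector bundles
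\[
\bigl(\sL^p(-G)\otimes\bC[\xi]_k\bigr)\otimes\bigl(\Omega^{N-p}_{\tY}(\log E)(G)\otimes\bC[\partial]_k\bigr)\to\omega_{\tY}.
\]
It is thus a quasi-isomorphism by Grothendieck duality for $\tY\to B$.
\end{proof}

For $m=n=0$ the next result is the injectivity theorem of \cite{KS16}. For $n=0$ and any $m$, compare \cite{CDO26}.

\begin{theorem}\label{thm.inj}
The map $h^i(P^\vee)\to h^i(A^\vee)$ is injective for every $i$.
\end{theorem}

\begin{proof}
Let $\sS_\infty(0)$ be the union of the $\sS_m(0)$ over all $m$, and $\sS_\infty(*E)$ the union of the $\sS_m(G)$ over all $m$ and $G$. The right $\sD$-module $\omega_{\tY}(*E)$, filtered by $\omega_{\tY}(E)\cdot F_\bullet\sD_{\tY}$, underlies a mixed Hodge module (up to a shift of the filtration). It has the filtered resolution $\Omega^{N+\bullet}_{\tY}(\log E)\otimes\sD_{\tY}$ by \cite[Proposition~3.1]{MP19}. Its filtered direct image on $B$ is therefore $\myR\Gamma(\sS_\infty(0))$, filtered by the $\myR\Gamma(\sS_m(0))$. The filtered direct image of a mixed Hodge module under a projective morphism is strict \cite[Theorem~2.14]{Sai90}. This means that $\myR\Gamma(\sS_m(0))\to\myR\Gamma(\sS_\infty(0))$ is injective on cohomology.

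The complex $\Omega^{N+\bullet}_{\tY}(*E)\otimes\sD_{\tY}$ is another flat resolution of $\omega_{\tY}(*E)$, so $\sS_\infty(0)\to\sS_\infty(*E)$ is a quasi-isomorphism. Since $\sS_m(0)\subseteq\sS_m(G)\subseteq\sS_\infty(*E)$, Lemma~\ref{lem.dual} shows that
\begin{equation}\label{eq.injG}
P^\vee\to\bigl(\myR\pi_*J(\sL(-G))\bigr)^\vee
\end{equation}
is injective on cohomology for every $G$.

Write $\sI\sO_{\tY}=\sO_{\tY}(-G_0)$, and choose an effective exceptional divisor $G_1$ such that $-G_1$ is $\pi$-ample \cite[Lemma~2.62]{KM98}. Take $G=r(G_0+G_1)$ with $r\gg0$. By Serre vanishing, the sheaves $\sL^p(-G)$ have no higher direct images. Moreover, $\bigoplus_r\pi_*\sL^p(-rG_0)$ is finitely generated over the Rees algebra of $\sI$ \cite[III, 3.3.2]{EGA}, so
\[
\pi_*\sL^p(-G)\subseteq\sI\cdot\Omega^p_Y\subseteq\sK^p .
\]
Hence $\myR\pi_*J(\sL(-G))\to P$ factors through $A$. Then \eqref{eq.injG} factors through $A^\vee$, and the theorem follows.
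\end{proof}

\section{Deformation of the DB defect}

We keep the notation of Section~\ref{sec.inj}, with $d\ge1$, and put $t=y_d$ and $R_0=R/tR$. Let $B_0$, $Y_0$ and $X_0$ be the zero schemes of $t$. We assume that $B_0$ is nonempty and connected, that $t$ is a non-zero-divisor on $\sO_X$, and that $X_0\ne Y_0$. Choose $\pi$ so that $E$ and the strict transform $\tY_0$ of $Y_0$ together have simple normal crossings. Then $\tY_0\to Y_0$ is a log resolution of $X_0\subseteq Y_0$. Let $A_0$, $P_0$, $T_0$ be the associated complexes, formed over $B_0$ with the coordinates $y_1,\dots,y_{d-1}$.

Write $\ol C=C\otimes^{\mathbf L}_RR_0$. For complexes of $R_0$-modules, duals are taken over $R_0$. Restricting forms and setting $\xi_d=0$ gives a commutative square
\[
\begin{array}{ccc}
\ol A&\longrightarrow&\ol P\\
\downarrow&&\downarrow\\
A_0&\longrightarrow&P_0 .
\end{array}
\]
Let $Q=\cone(\ol A\to P_0)$. There is a map $\ol T\to Q$ through which $\ol T\to\ol A[1]$ factors, and there is an exact triangle
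\begin{equation}\label{eq.Q}
\cone(\ol A\to A_0)\to Q\to T_0\xrightarrow{+1}.
\end{equation}
The following is the diagram chase in the proof of \cite[Theorem~4.1]{KS16}, with the hypothesis on the divisor left out.

\begin{proposition}\label{prop.chase}
For every $i$, the submodule $h^i(T^\vee)/t\,h^i(T^\vee)$ of $h^i(\ol T^\vee)$ is contained in the image of $h^i(Q^\vee)\to h^i(\ol T^\vee)$.
\end{proposition}

\begin{proof}
Since $\myR\Gamma(T)$ is perfect, $\ol T^\vee=T^\vee\otimes^{\mathbf L}_RR_0$. So $h^i(T^\vee)/t\,h^i(T^\vee)$ is the image of $h^i(T^\vee)\to h^i(\ol T^\vee)$. By Theorem~\ref{thm.inj}, the map $h^{i-1}(A^\vee)\to h^i(T^\vee)$ is surjective. The composite $h^{i-1}(A^\vee)\to h^i(\ol T^\vee)$ factors through $h^{i-1}(\ol A^\vee)\to h^i(Q^\vee)$.
\end{proof}

We need two lemmas to control the first term of \eqref{eq.Q}.

\begin{lemma}\label{lem.koszul}
Let $\sM$ be a complex of forms, $\sM_\rel=\sM/dt\wedge\sM$ and $\sM_0=\sM_\rel/t\sM_\rel$. Suppose that at some point the maps $t\colon\sM^p_\rel\to\sM^p_\rel$ and $dt\wedge\colon\sM^p_\rel\to\sM^{p+1}$ are injective for all $p\le m$. Then $\ol{J(\sM)}\to J(\sM_0)$ is a quasi-isomorphism at that point.
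\end{lemma}

\begin{proof}
Filter $J(\sM)$ by the powers of the differential ideal $(\xi_d,dt)$, and write $\xi'=(\xi_1,\dots,\xi_{d-1})$. For $k\ge1$, the $k$th graded piece is the total complex of
\[
\xi_d^k\,\sM_\rel[\xi']\to\xi_d^{k-1}(dt\wedge\sM)[\xi'],\qquad\xi_d^k\gamma\mapsto-k\,\xi_d^{k-1}dt\wedge\gamma,
\]
modulo weights $>m$. This map preserves weights and is bijective in weights $\le m$, so the graded piece is acyclic. Thus $J(\sM)$ is quasi-isomorphic to $\sM_\rel[\xi']$ modulo weights $>m$. On the latter complex $t$ acts by ordinary multiplication, which is injective with cokernel $J(\sM_0)$.
\end{proof}

\begin{lemma}\label{lem.error}
The cohomology of $\cone(\ol A\to A_0)$ lies in degrees $\le m$ and is supported on $Z=\bigcup_{p\le m}\Supp h^{-1}(\Xi^p_{X_0})$.
\end{lemma}

\begin{proof}
For $V=X$ or $Y$, let $C_V$ be the cone of $\ol{J(\Omega^\bullet_V)}\to J(\Omega^\bullet_{V_0})$. By Lemma~\ref{lem.koszul} we have $C_Y=0$, so $\cone(\ol A\to A_0)\simeq C_X[-1]$. The two complexes defining $C_X$ lie in degrees $\le m$, and the map between them is onto in degree $m$. So $C_X$ has cohomology in degrees $\le m-1$, and it is supported on $X_0$.

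Let $x\in X_0\setminus Z$. By Lemma~\ref{lem.facts}(i), near $x$ the scheme $X_0$ is reduced and $\Omega^p_{X_0}$ is torsion-free for $p\le m$. We check the hypothesis of Lemma~\ref{lem.koszul} for $\Omega^\bullet_X$ at $x$; compare \cite[\S2]{Nin26}. Let $\Sigma$ be the locus where $t\colon X\to\bA^1$ is not smooth. This map is flat along $X_0$, so $\Sigma\cap X_0=\Sing X_0$. Fix $p\le m$, let $M=\Omega^p_{X/\bA^1,x}$, and let $M'\subseteq M$ be the submodule of elements supported on $\Sigma$. The kernels of $t$ and of $dt\wedge$ on $M$ are supported on $\Sigma$, so it suffices to show that $M'=0$.

The $t$-torsion of $M/M'$ is supported on $\Sigma$ and is therefore zero. Hence $M'/tM'$ embeds in $M/tM=\Omega^p_{X_0,x}$. It is supported on $\Sing X_0$, so it vanishes by torsion-freeness. Nakayama's lemma gives $M'=0$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $H$ be an effective Cartier divisor on a scheme $X$ of finite type over $\bC$. Then $e_m(X,x)\le e_m(H,x)+1$ for all $m\ge0$ and $x\in H$.
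\end{theorem}

\begin{proof}
The statement is local. We may assume that $X$ is a closed subscheme of $Y=B=\bA^N$ contained in $\{y_1=0\}$, and that $H=X_0$ is cut out by $t=y_N$, with $N\ge2$. As $n=0$, Taylor series make $A$, $P$, $T$ into objects of $D^b_{\mathrm{coh}}(Y)$, and $A_0$, $P_0$, $T_0$, $Q$ into objects of $D^b_{\mathrm{coh}}(Y_0)$.

Put $a=e_m(H,x)\in\bZ\cup\{-\infty\}$. By \eqref{eq.T} for $H$ we have $\dim_xT_0\le a+m+1$. The set $Z$ of Lemma~\ref{lem.error} has $\dim_xZ\le a+1$, so also $\dim_x\cone(\ol A\to A_0)\le a+m+1$. Thus \eqref{eq.Q} gives
\[
\dim_xQ\le a+m+1 .
\]
By Lemma~\ref{lem.dim} on $Y_0$, we have $h^i(Q^\vee)_x=0$ for $i<N-(a+m+2)$. Proposition~\ref{prop.chase} and Nakayama's lemma give $h^i(T^\vee)_x=0$ in the same range. By Lemma~\ref{lem.dim} on $Y$,
\[
\dim_xT\le a+m+2 .
\]
By induction on $m$ we may assume that $\dim_x\Xi^p_X\le a+1$ for $p<m$, so that $\dim_xT'[-1]\le a+m+2$. Now \eqref{eq.T} gives $\dim_x\Xi^m_X[-m-1]\le a+m+2$, that is, $\dim_x\Xi^m_X\le a+1$.
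\end{proof}

\begin{corollary}\label{cor.family}
For any flat morphism $f\colon X\to S$, the function $x\mapsto e_m(X_{f(x)},x)$ is upper semicontinuous on $X$.
\end{corollary}

\begin{proof}
Fix $a\in\bZ\cup\{-\infty\}$. We show by induction on $d=\dim S$ that the set $D=\{x:e_m(X_{f(x)},x)>a\}$ is closed. This can be checked after a proper surjective base change, so we may assume that $S$ is smooth and connected. The set $D'=\{x:e_m(X,x)>a+d\}$ is closed, and $D'\subseteq D$ by $d$ applications of Theorem~\ref{thm.main}. By induction, it suffices to prove that $D=D'$ over a dense open subset of $S$.

Let $\epsilon\colon X_\bullet\to X$ be a finite hyperresolution, and put
\[
\Xi^p_{X/S}=\cone(\Omega^p_{X/S}\to\myR\epsilon_*\Omega^p_{X_\bullet/S}).
\]
After shrinking $S$, every component of $X_\bullet$ is smooth over $S$, and $\Omega^p_{X/S}$ and all $h^q(\Xi^p_{X/S})$ are flat over $S$ for $p\le m$. The fibers of $X_\bullet$ are then hyperresolutions of the fibers of $X$, since cohomological descent is preserved by proper base change. Hence $h^q(\Xi^p_{X/S})$ restricts to $h^q(\Xi^p_{X_s})$ on $X_s$, and
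\[
\dim_x\Xi^p_{X/S}=\dim_x\Xi^p_{X_{f(x)}}+d .
\]
Filter $p$-forms by the number of factors pulled back from $S$. On $X_\bullet$ the graded pieces are $\Omega^j_S\otimes\Omega^{p-j}_{X_\bullet/S}$. On $X$ they are $\Omega^p_{X/S}$ and quotients of $\Omega^j_S\otimes\Omega^{p-j}_{X/S}$ for $j\ge1$. So $\cone(\Xi^p_X\to\Xi^p_{X/S})[-1]$ is a successive extension of complexes whose cohomology sheaves are quotients of those of $\Omega^j_S\otimes\Xi^{p-j}_{X/S}$, $j\ge1$. Induction on $p$ gives $\dim_x\Xi^p_{X/S}\le e_m(X,x)$ for $p\le m$. Thus $D\subseteq D'$.
\end{proof}

\begin{corollary}\label{cor.pre}
Let $H$ be pre-$m$-DB, and suppose that it is smooth, or just strict $m$-DB, outside a closed subset of dimension $s$. Let $p\le m$ and $q\ge1$.
\begin{itemize}
\item[(i)] If $H$ is a Cartier divisor on $X$, then $\dim\Supp h^q(\DB^p_X)\le s+1-q$ near $H$.
\item[(ii)] If $H$ is a fiber of a flat morphism $X\to S$, then after shrinking $X$ around $H$, every fiber satisfies $\dim\Supp h^q(\DB^p_{X_t})\le s-q$.
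\end{itemize}
In particular, if $s=0$, then all fibers in \textnormal{(ii)} are pre-$m$-DB.
\end{corollary}

\begin{proof}
The hypothesis gives $e_m(H,x)\le s$ for all $x\in H$. Apply Theorem~\ref{thm.main} and Corollary~\ref{cor.family}.
\end{proof}

\begin{example}\label{ex.sharp}
For $m\ge1$ and $1\le q\le s$, the bound in (ii) is attained with $p=1$, even with $H$ toric and $m$-DB.

Let $n\ge2m+1$, let $W$ be the variety of $2\times n$ matrices $(w_{ij})$ of rank at most one, and put $\ell=w_{21}-w_{12}$. For $g\in\bC[u_1,\dots,u_s]$ let
\[
X(g)=\{\ell=g\}\subseteq W\times\bA^s .
\]
Then $X(0)$ is the product of $\bA^s$ with the $n$-dimensional cone over a smooth rational normal scroll. On a normal toric variety, $\DB^p$ is the sheaf of reflexive $p$-forms \cite[V.4]{GNPP}. So $X(0)$ is $m$-DB, with singular locus $\bA^s$.

Let $g\ne0$, and let $D\subseteq\{0\}\times\bA^s$ be its zero scheme. We claim that
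\begin{equation}\label{eq.example}
h^q(\DB^1_{X(g)})\simeq h^{q-2}(\Xi^0_D)\qquad\text{for all }q\ge1 .
\end{equation}
The total space $\widetilde W$ of $\sO_{\bP^1}(-1)^{\oplus n}$ resolves $W$. The function $\ell\colon\widetilde W\to\bA^1$ is smooth, being linear and nonzero on each fiber over $\bP^1$. So $\widetilde X=\widetilde W\times_{\bA^1}\bA^s$ is smooth over $\bA^s$. The map $\rho\colon\widetilde X\to X(g)$ is an isomorphism outside $D$, and $\rho^{-1}D=\bP^1\times D$. Lemma~\ref{lem.facts}(ii) gives an exact triangle
\[
\DB^1_{X(g)}\to\myR\rho_*\Omega^1_{\widetilde X}\to\DB^0_D[-1]\xrightarrow{+1}.
\]
Pushing forward to $\bP^1$ shows that $H^1(\widetilde W,\sO)=0$ and $H^1(\widetilde W,\Omega^1)=\bC\eta$, where $\eta$ is pulled back from $\bP^1$. Both $\widetilde W$ and $\widetilde X$ are covered by two affine open sets. Hence $H^i$ vanishes for $i\ge2$, and $H^1$ is right exact and commutes with base change. We get
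\[
H^1(\Omega^1_{\widetilde X})=H^1(\Omega^1_{\widetilde X/\bA^s})=H^1(\Omega^1_{\widetilde W/\bA^1})\otimes_{\bC[\ell]}\bC[u]=\sO_D\cdot\eta .
\]
The map from this module to $h^0(\DB^0_D)$ sends $\eta$ to $1$, which proves \eqref{eq.example}.

Now take $g=u_1^{q+1}+\dots+u_q^{q+1}$. Then $h^{q-2}(\Xi^0_D)$ has support $\bA^{s-q}$. For $q=1$ this holds because $D$ is not reduced, and for $q=2$ because three concurrent lines in a plane are not seminormal. For $q\ge3$, the cone over the Fermat hypersurface $F\subseteq\bP^{q-1}$ has $h^{q-2}(\DB^0)=\bigoplus_{k\ge1}H^{q-2}(F,\sO_F(k))$, which is nonzero as $\omega_F=\sO_F(1)$. So the flat family $X(\tau g)$, $\tau\in\bA^1$, attains the bound for every $\tau\ne0$.

For $s=q=1$, the divisor $\{u_1=0\}$ on $X(u_1^2)$ has an isolated $m$-DB singularity, and $X(u_1^2)$ is not pre-$1$-DB. This is the phenomenon found in \cite[Proposition~1.6]{Nin26}. The last assertion of Corollary~\ref{cor.pre} thus has no analogue for the total space.
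\end{example}

\section{Application to isolated singularities}

Let $x$ be an isolated singular point of $X$, so that $X\setminus\{x\}$ is smooth near $x$. Steenbrink \cite{Ste97} introduced the Du~Bois invariants $b^{p,q}(X,x)=\dim h^q(\DB^p_X)_x$ for $q\ge1$. For $m,q\ge0$ we define the \emph{truncated Du~Bois invariants}
\[
\beta^{m,q}(X,x)=\dim_\bC\coker\Bigl(h^{m+q}(\Omega^\bullet_X/\Omega^{>m}_X)_x\to h^{m+q}(\DB^\bullet_X/F^{m+1})_x\Bigr).
\]
They are finite, because the complexes $\Xi^p_X$ have cohomology of finite length at $x$. For $q\ge1$ the source of the map is zero. If moreover $X$ is pre-$(m-1)$-DB (no condition if $m=0$), then $\DB^\bullet_X/F^m$ has cohomology in degrees $<m$, and $\beta^{m,q}=b^{m,q}$.

For hypersurfaces, semicontinuity of Hodge-theoretic invariants is classically derived from the Milnor fiber \cite{Ste85}. The following theorem requires neither a complete intersection nor a smoothing.

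\begin{theorem}\label{thm.beta}
Let $X\to B$ be a flat morphism to a smooth curve, $0\in B$, and $x$ an isolated singular point of $X_0$. Let $U$ be a sufficiently small analytic neighborhood of $x$. Then for all $m,q\ge0$ and all $c\in B$ sufficiently close to $0$,
\[
\sum_{y\in U\cap X_c}\beta^{m,q}(X_c,y)\le\beta^{m,q}(X_0,x).
\]
If $X_0$ is pre-$(m-1)$-DB at $x$, the same inequality holds for $b^{m,q}$, $q\ge1$.
\end{theorem}

\begin{proof}
Replace $X$ by the scheme-theoretic closure in $Y=\bP^n\times B$ of an affine neighborhood of $x$, with $n\gg0$. It is still flat over $B$. Let $\Sigma$ be the locus where $X\to B$ is not smooth. After replacing $B$ by an affine \'etale neighborhood of $0$, we have $\Sigma=\Sigma'\sqcup\Sigma''$, where $\Sigma'$ is finite over $B$ and $x$ is its only point over $0$ \cite[IV, 18.12.1]{EGA}. We may also assume that $B$ has an \'etale coordinate $t$ vanishing only at $0$. The sum in the statement is then the sum over $y\in\Sigma'_c$. We use the complexes of the last two sections, with $d=1$.

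Put $i=m+q+1$. For $c\in B$ let $P_c$ be the complex $P$ of $X_c\subseteq\bP^n$, formed with $d=0$. By Lemma~\ref{lem.facts}(iii) there is an exact triangle
\[
P_c\to\Omega^\bullet_{\bP^n}/\Omega^{>m}_{\bP^n}\to\DB^\bullet_{X_c}/F^{m+1}\xrightarrow{+1}.
\]
The middle term lies in degrees $\le m$, and its $h^m$ surjects onto $h^m(\Omega^\bullet_{X_c}/\Omega^{>m}_{X_c})$. Hence, for $y\in\Sigma'_c$,
\begin{equation}\label{eq.beta}
\beta^{m,q}(X_c,y)=\dim h^i(P_c)_y .
\end{equation}

By \eqref{eq.T}, the cohomology of $T$ is supported on $\Sigma$. So $T$ has a canonical direct summand $T_{\Sigma'}$ supported on $\Sigma'$. Let $r$ be the rank of the finitely generated $R$-module $\mathbb H^i(Y,T_{\Sigma'})$, which is also the rank of $h^{-i}(T_{\Sigma'}^\vee)$. By \eqref{eq.Q} and Lemma~\ref{lem.error}, the cohomology of $Q$ is supported on $\Sigma_0=\{x\}\sqcup\Sigma''_0$, and $\ol T\to Q$ respects the decompositions by support. Proposition~\ref{prop.chase} therefore shows that $h^{-i}(T_{\Sigma'}^\vee)\otimes R_0$ is a subquotient of the dual vector space of $h^i(Q)_x$. Since $\ol A$ lies in degrees $\le m<i$, we have $h^i(Q)=h^i(P_0)$. Thus
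\[
r\le\beta^{m,q}(X_0,x).
\]

For all but finitely many $c$, the variety $\tY$ and all strata of $E$ are smooth over $B$ near $c$. Lemma~\ref{lem.koszul}, applied to $\sL$ and the coordinate $t-t(c)$, then gives $P\otimes^{\mathbf L}_R\bC(c)\simeq P_c$. As $A$ lies in degrees $\le m$, it follows that $h^i(T\otimes^{\mathbf L}_R\bC(c))=h^i(P_c)$. The set $\Sigma'_c$ is finite, so for all but finitely many $c$,
\[
r=\dim\mathbb H^i\bigl(Y,T_{\Sigma'}\otimes^{\mathbf L}_R\bC(c)\bigr)=\sum_{y\in\Sigma'_c}\dim h^i(P_c)_y .
\]
With \eqref{eq.beta} this proves the inequality. For the last assertion, note that the nearby fibers are pre-$(m-1)$-DB near $x$ by Corollary~\ref{cor.pre}.
\end{proof}

\begin{remark}
The invariants $b^{p,q}$ are not semicontinuous in general. Consider the surfaces $z^2+y^3+x^{10}+x^7y+\tau x^7=0$ at the origin. For $\tau=0$ this is Wahl's example, which has $b^{1,1}=0$ \cite[Theorem~4.1]{CHWW}. For $\tau\ne0$ the germ is analytically isomorphic to $z^2+y^3+x^7=0$. This singularity is quasi-homogeneous, with geometric genus one and a tree of rational exceptional curves, so $b^{1,1}=b^{0,1}=1$ by \cite[\S\S2--3]{CHWW}.
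\end{remark}

We finish with the reflexivity condition in the definition of $m$-DB singularities.

\begin{theorem}\label{thm.mDB}
Let $m\ge1$, let $X\to S$ be flat, and let $x$ be a normal isolated $m$-DB singular point of a fiber $X_0$. Assume that $\depth\sO_{X_0,x}\ge m+2$, as is the case if $X_0$ is Cohen--Macaulay. Then all fibers are $m$-DB in a neighborhood of $x$.
\end{theorem}

\begin{proof}
Let $n=\dim_xX_0\ge2m+1\ge m+2$. Near $x$ the fibers are normal of dimension $n$, with isolated singularities and depth at least $m+2$ \cite[IV, \S12.1]{EGA}. They are pre-$m$-DB by Corollary~\ref{cor.pre}. Let $V$ be an affine open subset of such a fiber with a single singular point $v$, and let $\pi\colon\widetilde V\to V$ be a log resolution of $\{v\}\subseteq V$. For $1\le p\le m$, Lemma~\ref{lem.facts}(ii) gives
\[
h^0(\DB^p_V)=\ker\bigl(\pi_*\Omega^p_{\widetilde V}\to\mathbb H^0(E,\DB^p_E)\bigr).
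\]
For an isolated singularity and $p\le n-2$, every $p$-form on $V\setminus\{v\}$ extends to $\widetilde V$ \cite[Theorem~1.3]{vSS85}. So $\pi_*\Omega^p_{\widetilde V}$ is reflexive, and it remains to show that $\mathbb H^0(E,\DB^p_E)=\operatorname{Gr}^p_FH^p(E,\bC)$ vanishes.

By the dual form of Grauert--Riemenschneider vanishing, $H^p(\widetilde V,\sO)$ embeds in $H^p(V\setminus\{v\},\sO)=H^{p+1}_v(\sO_V)=0$. Also $R^{p+1}\pi_*\sO_{\widetilde V}(-E)=h^{p+1}(\DB^0_V)=0$. Therefore $\operatorname{Gr}^0_FH^p(E,\bC)=H^p(E,\sO_E)=0$. The weights of $H^p(E)$ are at most $p$, so its Hodge numbers satisfy $\dim\operatorname{Gr}^p_FH^p(E,\bC)=h^{p,0}=h^{0,p}=0$.
\end{proof}

\begin{example}\label{ex.cusp}
For $m\ge1$ and $n\ge2m+1$, there is a normal isolated $m$-DB singularity of dimension $n$ which deforms to singularities that are not $1$-DB.

Let $V$ be the family of normal surfaces $z^2=x^3+x^2y^2+\tau y^6+y^7$, with $\tau\ne-4/27$. They are singular only at the origin. Let $\widetilde V\to V$ be the blow-up with weights $(2,1,3)$ on $(x,y,z)$. It is smooth over the $\tau$-line; its $y$-chart is $z^2=x^3+x^2+\tau+y$. The exceptional curve $\Gamma_\tau$ is the Weierstrass cubic $z^2=x^3+x^2+\tau$, which is nodal for $\tau=0$ and smooth otherwise. Thus $V_0$ is a cusp, and in particular DB. It is pre-$m$-DB for every $m$. Indeed, the only other invariant of a normal surface singularity that can be nonzero is $b^{1,1}$, and $d\colon h^1(\DB^0)\to h^1(\DB^1)$ is onto because the analytic Du~Bois complex resolves $\bC$.

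Let $L$ be a sufficiently ample line bundle on $\widetilde V$, let $W$ be the total space of $(L^{-1})^{\oplus(n-2)}$, and put $X=\Spec\Gamma(W,\sO_W)$. This is flat over the $\tau$-line. Since $H^1(\widetilde V,L^k)=0$ for $k\ge1$ and $V_\tau$ is normal, the fibers are $X_\tau=\Spec\Gamma(W_\tau,\sO)$. So $X_\tau$ is normal, and $\rho\colon W_\tau\to X_\tau$ is a resolution which contracts only the curve $\Gamma_\tau$ in the zero section.

The direct image on $\widetilde V_0$ of the kernel of $\Omega^p_{W_0}\to\Omega^p_{\widetilde V_0}$ is a direct sum of successive extensions of sheaves $\Omega^j_{\widetilde V_0}\otimes L^k$ with $k\ge1$. It therefore has no higher cohomology. Comparing the triangles of Lemma~\ref{lem.facts}(ii) for $X_0$ and $V_0$, we get $h^q(\DB^p_{X_0})\simeq h^q(\DB^p_{V_0})=0$ for $q\ge1$. For $p\ge1$ the same lemma gives an exact sequence
\[
0\to h^0(\DB^p_{X_\tau})\to\rho_*\Omega^p_{W_\tau}\to\mathbb H^0(\Gamma_\tau,\DB^p_{\Gamma_\tau})\to h^1(\DB^p_{X_\tau}).
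\]
The sheaf $\rho_*\Omega^p_{W_\tau}$ is reflexive because $\rho$ is small. For $\tau=0$ the third term is $H^0(\bP^1,\Omega^p_{\bP^1})=0$, so $X_0$ is $m$-DB. For small $\tau\ne0$ and $p=1$, the third term is $\bC$ and the fourth vanishes by Corollary~\ref{cor.pre}. So $h^0(\DB^1_{X_\tau})$ is not reflexive, and $X_\tau$ is not $1$-DB.
\end{example}

\begin{thebibliography}{CHWW11}

\bibitem[Che24]{Che24} Q.~Chen, \emph{Inversion of adjunction for higher singularities}, preprint, 2024.

\bibitem[CDO26]{CDO26} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[CHWW11]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker and C.~Weibel, \emph{A negative answer to a question of Bass}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1187--1200.

\bibitem[DB81]{DB81} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

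\bibitem[Elk78]{Elk78} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem[GNPP88]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem[HJ14]{HJ14} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[KW25]{KW25} T.~Kawakami and J.~Witaszek, \emph{Inversion of adjunction for higher rational singularities}, arXiv:2510.11378.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kov25]{Kov25} S.~J.~Kov\'acs, \emph{Complexes of differential forms and singularities: the injectivity theorem}, arXiv:2505.09912.

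\bibitem[KS16]{KS16} S.~J.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. \textbf{70} (2016), 49--65; arXiv:1107.2349.

\bibitem[MP19]{MP19} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[MP22]{MP22} M.~Musta\c t\u a and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Nin26]{Nin26} H.~Ning, \emph{Deformations, local freeness, and base change for higher Du Bois singularities}, arXiv:2608.07849.

\bibitem[PS08]{PS08} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[SVV23]{SVV23} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

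\bibitem[Ste85]{Ste85} J.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. \textbf{79} (1985), 557--565.

\bibitem[Ste97]{Ste97} J.~Steenbrink, \emph{Du Bois invariants of isolated complete intersection singularities}, Ann. Inst. Fourier \textbf{47} (1997), 1367--1377.

\bibitem[vSS85]{vSS85} D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

\end{thebibliography}

\end{document}
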